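\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,paralist}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\trc}{tr.c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Divisorial points in the wild locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

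\begin{abstract}
 We give a short proof of the theorem of H\"ubner and Temkin that an \'etale morphism of smooth adic spaces over an affinoid field is wild at a divisorial point as soon as it is wild somewhere.
 The point is read off from the action of one element of the ramification group on a cotangent space of a semistable curve.
 The argument needs no hypothesis on the rank of the base field, and it shows that divisorial points are dense in every fiber of the wild locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How many valuations does one have to inspect in order to decide whether a covering is tame?
If the base of the covering has a normal crossing compactification, the boundary divisors suffice by Abhyankar's lemma.
Without such a compactification one still hopes that it is enough to look at all divisorial valuations.
Kerz and Schmidt proved this assuming resolution of singularities \cite[Theorem~4.4]{KS10}.
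For varieties over a field Schmidt \cite{Sch20} removed the assumption, by combining Temkin's inseparable local uniformization with Zariski--Nagata purity.

Recently H\"ubner and Temkin \cite{HT26} found an unconditional approach that also works in mixed characteristic.
Their main theorem \cite[Theorem~1.2]{HT26} says that a non-empty wild locus of an \'etale morphism of smooth adic spaces over an affinoid field of finite rank contains a divisorial point.
From it they deduce that curve tameness implies tameness at all valuations, and they answer a question of Esnault on numerically tame compactifications.
The purpose of this note is to give a short proof of their main theorem, in the following slightly stronger form.

\begin{theorem}[Theorem~\ref{main}] \label{intro_main}
 Let $(k,k^+)$ be an affinoid field of arbitrary rank, analytic or discrete, and let $f \colon Y \to X$ be an \'etale morphism of smooth adic spaces over $(k,k^+)$.
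 If $y$ is a point of the wild locus~$R_f$ lying over $s \in \Spa(k,k^+)$, then every open neighborhood of~$y$ contains a divisorial point of~$R_f$ lying over~$s$.
\end{theorem}

The proof in \cite{HT26} goes through a finer statement about curves, namely that the wild degree is constant on small segments.
This requires a theory of adic curves as graphs, the description of the wild locus of degree~$p$ covers of Berkovich curves by the different \cite{CTT16}, and an induction on the rank.
Wild extensions of the base field, end points of the graph, and discrete base fields each need a further argument.
We neither use nor reprove the statement on segments.

Instead of a numerical invariant we follow a single automorphism.
A Galois extension is wild at a valuation if and only if some $\sigma \ne 1$ in the Galois group satisfies $|\sigma b - b| < |b|$ for all $b \ne 0$.
We keep~$\sigma$ and move the valuation.
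For a curve, we lift~$\sigma$ to the base change to the algebraic closure of the base field and let it act on a semistable model.
It may act nontrivially on the constants, which is how wild extensions of the base field enter, but it acts trivially on their residue field.
It fixes the center of the valuation, and since a field of characteristic~$p$ has no nontrivial $p$-th roots of unity, it fixes a local coordinate~$u$ of the special fiber to first order.
At a smooth point this means
\[
 \sigma u - u \in (u^2,a) \qquad \text{for a constant $a$ with $|a|<1$}.
\]
Hence $|\sigma u - u| < |u|$ at the Gauss point of radius~$r$ for every $r$ with $|a| < r < 1$, and this Gauss point is the divisorial point we are looking for.
The same estimate works at a node.
It does not see the rank of the valuation or the type of the point we started from.

Apart from classical ramification theory and Huber's local description of \'etale morphisms, the only input is the stable reduction theorem for curves over an algebraically closed valued field.
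This theorem also underlies \cite{CTT16}, and hence the proof in \cite{HT26}.
No result of \cite{HT26} is used, but we take two ideas from \cite[\S 7]{HT26}: reducing to curves by raising the residual transcendence degree one step at a time, and passing to generic support by means of a regular system of parameters.
Comparing inertia groups at closed points of a semistable model with those of its components is a familiar technique in the reduction theory of Galois covers, see \cite{Ra94} and \cite[\S 2]{Ob12}; a logarithmic version for arbitrary valuations on $p$-adic curves is \cite[Proposition~8]{PS17}.
Blowing up nodes so that a group does not interchange branches is a standard device in the theory of equivariant alterations, compare \cite{dJ97}.

\section{Preliminaries}

\subsection{Valued fields}

Valuations are written multiplicatively and have arbitrary rank.
For a valuation~$w$ of a field~$K$ we write $K_w^+$ for the valuation ring and $K_w^\succ$ for its residue field, and we drop~$w$ when it is understood.
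The letter~$p$ denotes the characteristic exponent of the residue field.

\begin{definition}
 Let $N/k$ be a finitely generated field extension.
 A valuation~$w$ of~$N$ that is nontrivial on~$k$ is \emph{divisorial over~$k$} if $\trdeg_{k^\succ} N_w^\succ = \trdeg_k N$.
\end{definition}

By Abhyankar's inequality \cite[Theorem~3.4.3]{EP05}, the group $|N^\times|/|k^\times|$ is then torsion.

\subsection{The ramification group}

\begin{definition}
 An automorphism~$\sigma$ of a field~$N$ is \emph{wild at} a valuation~$w$ of~$N$ if
 \[
  |\sigma b - b|_w < |b|_w \qquad \text{for all } b \in N^\times.
 \]
\end{definition}

Such an automorphism preserves~$w$ and acts trivially on~$N_w^\succ$.
If $N/K$ is a normal algebraic extension, the elements of $\Aut(N/K)$ that are wild at~$w$ (among them the identity) form the \emph{ramification group} $P_w(N/K)$.
A finite separable extension of valued fields is \emph{tame} if the degree of the extension of strict henselizations is prime to~$p$, and \emph{wild} otherwise.
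We use the following classical facts, see \cite[Chapter~VI, \S 12]{ZS60} and \cite[\S\S 5.2, 5.3]{EP05}.
\begin{enumerate}[(R1)]
 \item The extension $N_w^\succ/K_w^\succ$ is normal, and the stabilizer of~$w$ in $\Aut(N/K)$ surjects onto $\Aut(N_w^\succ/K_w^\succ)$.
  The kernel is the inertia group, and $P_w(N/K)$ is its unique pro-$p$ Sylow subgroup.
 \item For a normal subextension $N'/K$ the map $P_w(N/K) \to P_w(N'/K)$ is surjective.
 \item A finite separable subextension $L/K$ is tame at~$w$ if and only if $P_w(N/K)$ acts trivially on~$L$.
\end{enumerate}
It is harmless that $N/K$ may be inseparable, since $(\sigma b - b)^q = \sigma(b^q) - b^q$ for every power~$q$ of a positive characteristic.
Let us record two standard consequences.

\begin{lemma} \label{completion}
 Let $L/K$ be a finite separable extension of valued fields whose valuations are microbial.
 Then $L/K$ is wild if and only if $\widehat{L}/\widehat{K}$ is wild.
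\end{lemma}

\begin{proof}
 Extend the valuation~$w$ to a Galois closure~$N$ of $L/K$.
 Then $\widehat{N} = N\widehat{K}$ is Galois over~$\widehat{K}$.
 An element of $P_w(N/K)$ is an isometry, so it extends to~$\widehat{N}$.
 The extension is wild because for every $b \in \widehat{N}^\times$ there is $b' \in N$ with $|b-b'|<|b|$.
 Thus restriction identifies $P_w(\widehat{N}/\widehat{K})$ with $P_w(N/K)$.
 An element acts trivially on~$L$ if and only if it does so on~$\widehat{L}$, and we conclude by~(R3).
\end{proof}

\begin{lemma} \label{composition}
 Let $L/K$ be finite separable and let $w$ be the composition of a valuation~$\nu$ of~$L$ with a valuation~$\bar{w}$ of~$L_\nu^\succ$.
 If $L_\nu^\succ/K_\nu^\succ$ is separable and wild at~$\bar{w}$, then $L/K$ is wild at~$w$.
\end{lemma}

\begin{proof}
 Extend~$\nu$ to a Galois closure~$N$ of $L/K$ and $\bar{w}$ to~$N_\nu^\succ$.
 Their composition extends~$w$.
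 By~(R3) some $\bar{\sigma} \in P_{\bar{w}}(N_\nu^\succ/K_\nu^\succ)$ acts nontrivially on~$L_\nu^\succ$.
 By~(R1) it has $p$-power order and lifts to an element~$\sigma$ of the stabilizer of~$\nu$, which we can take of $p$-power order too.
 Then~$\sigma$ lies in the inertia group of~$w$, hence in $P_w(N/K)$, and it acts nontrivially on~$L$.
\end{proof}

\subsection{The wild locus and divisorial points} \label{sect:definitions}

We keep the definitions of \cite[\S 2]{HT26}.
An affinoid field $(k,k^+)$ is either \emph{discrete}, or it is \emph{analytic}, meaning that it carries the valuation topology and has a topologically nilpotent unit~$\varpi$.
The \emph{wild locus}~$R_f$ of an \'etale morphism $f \colon Y \to X$ consists of the points~$y$ for which $\widehat{k(y)}/\widehat{k(f(y))}$ is wild.

Let $Y$ be locally of finite type over $(k,k^+)$ and let $y \in Y$ lie over $s \in \Spa(k,k^+)$.
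Write $\trc(y)$ for the topological transcendence degree of $k(y)/k(s)$ and $F_y$ for the transcendence degree of $k(y)^\succ/k(s)^\succ$.
We always have $F_y \le \trc(y)$.
The dimension $\dim_y Y$ is the infimum, over all open neighborhoods~$U$ of~$y$, of the supremum of $\trc$ on~$U$.
The point~$y$ is \emph{divisorial} if $\trc(y) = \dim_y Y$ and
\[
 F_y =
 \begin{cases}
  \trc(y)     & \text{if the valuation $s$ is nontrivial,} \\
  \trc(y) - 1 & \text{if $s$ is trivial.}
 \end{cases}
\]
The second case occurs only for discrete~$k$.

\section{Wild automorphisms of curves over an algebraically closed field} \label{sect:curves}

In this section $k$ is an algebraically closed field with a nontrivial valuation, $\m$ is the maximal ideal of~$k^+$, and $F/k$ is a function field in one variable.
Note that $k^+$ is strictly henselian.
The automorphisms of~$F$ that we consider map~$k$ onto itself but need not be $k$-linear.

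\subsection{Semistable models}

A \emph{model} of~$F$ is a proper, flat, finitely presented $k^+$-scheme of pure relative dimension one whose generic fiber is the smooth projective curve with function field~$F$.
It is \emph{semistable} if its geometric fibers have at most ordinary double points.
We need the stable reduction theorem of Deligne and Mumford \cite{DM69} in the following form.

\begin{theorem}[{\cite[Theorems~1.2 and~1.5]{Te10}}] \label{stable}
 Among the semistable models of~$F$ that dominate a given model there is one that is dominated by all the others.
\end{theorem}

The alteration of the base that appears in loc.\ cit.\ is not needed here: it has a section, as $k$ is algebraically closed and $k^+$ is a valuation ring.

Let $\cC$ be a semistable model and $z$ a closed point of its special fiber.
The henselization $\cO_{\cC,z}^h$ is $k^+$-isomorphic to the henselization at the ideal $(\m,u,v)$ of
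\begin{equation} \label{local_form}
 k^+[u] \qquad \text{or} \qquad k^+[u,v]/(uv-\pi), \quad 0 \ne \pi \in \m,
\end{equation}
according to whether $z$ is a smooth point or a node \cite[Tag~0CBY]{Stacks}.
In the smooth case we put $v = \pi = 0$, so that $uv = \pi$ holds in both cases.

\begin{lemma} \label{equivariant_model}
 Let $\sigma$ be an automorphism of~$F$ with finite orbits such that $\sigma(k^+) = k^+$, and let $\Sigma \subset F^\times$ be finite.
 Then there is a semistable model~$\cC$ such that
 \begin{enumerate}[(i)]
  \item for each $b \in \Sigma$, every local ring of~$\cC$ contains $b$ or~$b^{-1}$,
  \item $\sigma$ extends to an automorphism of the scheme~$\cC$,
  \item if $\sigma$ fixes a node of the special fiber, it preserves each of its two branches.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Enlarge~$\Sigma$ so that it is $\sigma$-stable and contains all ratios of the homogeneous coordinates of a projective embedding of the curve.
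 Then $\Sigma$ embeds the curve into $(\PP^1_k)^\Sigma$.
 Its schematic closure in $(\PP^1_{k^+})^\Sigma$ is flat and proper, hence a model (see \cite[I, 3.4.7]{RG71} for finite presentation and \cite[14.3.10]{EGA} for the dimension).
 This model satisfies (i) and~(ii).
 So does the minimal semistable model~$\cC_1$ dominating it (Theorem~\ref{stable}), where (ii) follows from minimality.

 To obtain (iii) we blow up the nodes.
 The singular subscheme of $\cC_1/k^+$, defined by the first Fitting ideal of the sheaf of differentials, is finite over~$k^+$ and is given by $(u,v)$ in the coordinates~\eqref{local_form}.
 So it is a disjoint union of schemes $\Spec k^+/(\pi)$, one for each node of the special fiber.
 The union of their subschemes $\Spec k^+/(\sqrt{\pi})$ is $\sigma$-stable.
 Let $\cC$ be the blowup of~$\cC_1$ in this union; it satisfies (i) and~(ii).
 \'Etale locally we blow up $(u,v,\sqrt{\pi})$, and the three charts are
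 \[
  k^+[u,\sqrt{\pi}/u], \qquad k^+[v,\sqrt{\pi}/v], \qquad k^+[u/\sqrt{\pi},\sqrt{\pi}/u].
 \]
 Thus $\cC$ is a semistable model, and at each node of its special fiber exactly one branch is contracted in~$\cC_1$.
 This implies~(iii).
\end{proof}

\subsection{Moving the valuation}

The next proposition is the heart of the proof.

\begin{proposition} \label{curve_case}
 Let $w$ be a valuation of~$F$ extending that of~$k$ and let $\Sigma \subset F_w^+$ be finite.
 Let $\sigma$ be an automorphism of~$F$ with $\sigma(k) = k$ that is wild at~$w$, and suppose that its orbits are finite of $p$-power cardinality.
 Then the valuation of~$k$ has a divisorial extension~$w'$ to~$F$ such that $\Sigma \subset F_{w'}^+$ and $\sigma$ is wild at~$w'$.
\end{proposition}

\begin{proof}
 We may assume that $0 \notin \Sigma$ and that $w$ is not divisorial, so $F_w^\succ = k^\succ$.
 Take~$\cC$ as in Lemma~\ref{equivariant_model}.
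 The center~$z$ of~$w$ is a closed point of the special fiber.
 Since $\sigma$ preserves~$w$, it acts on $R = \cO_{\cC,z}$ and hence on~$R^h$.
 Moreover $\Sigma \subset R$: if $b \in \Sigma$ were not in~$R$, then $b^{-1}$ would lie in the maximal ideal~$\m_R$, so that $|b|_w > 1$.
 Choose $u,v \in R^h$ and~$\pi$ as in~\eqref{local_form}.

 \smallskip
 \emph{Step 1: $\sigma$ fixes~$u$ to first order.}
 Consider the cotangent space $\m_R/(\m_R^2 + \m R)$ of the special fiber.
 It does not change when we pass to~$R^h$, and it has the basis~$u$ or $u,v$ over~$k^\succ$.
 The action of~$\sigma$ on it is linear because $\sigma$ is trivial on~$k^\succ$, and it has $p$-power order by the assumption on the orbits.
 The line spanned by~$u$ is stable; at a node this holds because $\sigma$ preserves the branch $u=0$.
 The eigenvalue on this line is a root of unity of $p$-power order in~$k^\succ$, so it equals~$1$.
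 Therefore $\sigma u - u \in (u,v)^2 + \m R^h$.
 As finitely generated ideals of~$k^+$ are principal, there is $a \in \m$ with
 \begin{equation} \label{first_order}
  \sigma u - u \in (u^2,v,a)R^h.
 \end{equation}

 \emph{Step 2: the valuation~$w'$.}
 The group $|k^\times|$ is nontrivial and divisible, so we can choose $\rho \in \m$ with $|\rho|^2 > \max(|a|,|\pi|)$.
 Let $E$ be the henselization of $k(t)$ for the Gauss valuation $|\sum c_it^i| = \max |c_i|$.
 It has value group $|k^\times|$ and residue field $k^\succ(\bar{t})$.
 The elements $\rho t$ and $\pi/(\rho t)$ have value less than~$1$.
 By the universal property of the henselization we get a local $k^+$-homomorphism
 \[
  \phi \colon R^h \longrightarrow E^+, \qquad \phi(u) = \rho t, \quad \phi(v) = \pi/(\rho t).
 \]
 It is injective on~$R$.
 Otherwise the kernel of $\phi|_R$ would be a closed point of the generic fiber, and $\phi(R) \subseteq k \cap E^+ = k^+$.
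 As $k^+$ is henselian, this would force $\phi(R^h) \subseteq k^+$, contradicting $\phi(u) = \rho t$.

 So $\phi$ induces a $k$-embedding $F \to E$, and we let $w'$ be the pullback of the valuation of~$E$.
 It is divisorial because $E$ is algebraic over $\phi(F)$, and we have $\Sigma \subset R \subseteq F_{w'}^+$.

 \smallskip
 \emph{Step 3: $\sigma$ is wild at~$w'$.}
 The images of $u^2$, $v$, and~$a$ under~$\phi$ all have value less than~$|\rho|$.
 Hence \eqref{first_order} gives
 \[
  |\phi(\sigma u) - \rho t| < |\rho|.
 \]
 Since also $|\sigma\rho - \rho| < |\rho|$, the element $t' = \phi(\sigma u)/\sigma\rho$ lies in~$E^+$ and has the same residue class as~$t$.
 This class is transcendental over~$k^\succ$, so $|\sum \sigma(c_i)t'^i| = \max |c_i|$ for all $c_i \in k$.
 Thus there is an isometric embedding $k(t) \to E$ that equals~$\sigma$ on~$k$ and sends $t$ to~$t'$.
 It extends to an isometric embedding $\tau \colon E \to E$ of the henselization.

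 The local homomorphisms $\tau\phi$ and $\phi\sigma$ from $R^h$ to~$E^+$ agree on~$k^+$ and on~$u$.
 They agree on~$v$ as well, because $uv = \pi$ and the image of~$u$ is nonzero.
 By the universal property of the henselization,
 \[
  \tau\phi = \phi\sigma.
 \]
 Now the inequality $|\tau(e)/e - 1| < 1$ holds for $e \in k^\times$, since $\sigma$ is wild at~$w$.
 It holds for the units of~$E^+$, since $\tau$ is trivial on $k^\succ(\bar{t})$.
 These two groups generate~$E^\times$, so it holds for all $e \in E^\times$.
 For $e = \phi(b)$ with $b \in F^\times$ it reads $|\sigma b - b|_{w'} < |b|_{w'}$.
\end{proof}

\section{Function fields over a general field}

We now allow an arbitrary base field and arbitrary transcendence degree.
Because Proposition~\ref{curve_case} permits $\sigma$ to move the constants, this costs very little.

\begin{theorem} \label{function_fields}
 Let $K/k$ be a finitely generated field extension, $N/K$ a finite Galois extension, and $w$ a valuation of~$N$ that is nontrivial on~$k$.
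 Let $\sigma \in P_w(N/K)$ and let $\Sigma \subset N_w^+$ be finite.
 Then $w|_k$ has an extension~$w'$ to~$N$, divisorial over~$k$, such that $\Sigma \subset N_{w'}^+$ and $\sigma \in P_{w'}(N/K)$.
\end{theorem}

\begin{proof}
 We use induction on $n = \trdeg_k K$, for all base fields at once.
 If $n=0$, take $w'=w$.

 Let $n=1$.
 In an algebraic closure of~$N$ form the algebraic closure~$\bar{k}$ of~$k$ and the compositum $F = N\bar{k}$, and extend $w$ to~$F$.
 Then $F/\bar{k}$ is a function field in one variable and $F/K$ is normal.
 By~(R2) we can lift $\sigma$ to $P_w(F/K)$.
 The lift maps~$\bar{k}$ onto itself, and its orbits are finite of $p$-power cardinality because $P_w(F/K)$ is a pro-$p$ group acting with open stabilizers.
 Apply Proposition~\ref{curve_case} to $F/\bar{k}$ and restrict the resulting valuation to~$N$.
 The restriction is divisorial over~$k$ since $F/N$ and $\bar{k}/k$ are algebraic.

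 Let $n > 1$ and choose a field $k \subset k_1 \subset K$ with $\trdeg_{k_1} K = 1$.
 The case $n=1$ over~$k_1$ yields an extension~$w_1$ of $w|_{k_1}$ with $\Sigma \subset N_{w_1}^+$ and $\sigma \in P_{w_1}(N/K)$, whose residue field is transcendental over~$k_1^\succ$.
 As $N/K$ is algebraic, there is $t \in K_{w_1}^+$ whose residue class is transcendental over~$k^\succ$.
 Then $t$ is transcendental over~$k$, and the induction hypothesis applies to~$w_1$ over the base field $k(t)$.
 It gives a valuation~$w'$ that agrees with $w_1$ on $k(t)$ and satisfies the conditions on $\Sigma$ and~$\sigma$.
 The transcendence degree of $N_{w'}^\succ$ over~$k^\succ$ is $(n-1)+1 = n$.
\end{proof}

\section{The wild locus of adic spaces}

It remains to translate Theorem~\ref{function_fields} into the language of adic spaces.
The translation rests on the fact that \'etale morphisms of smooth adic spaces are locally algebraic.

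Let $(k,k^+)$ be an affinoid field.
We call a Huber pair $(B,B^+)$ over $(k,k^+)$, not necessarily complete, \emph{algebraic} if $B$ is a finitely generated $k$-algebra, $B^+$ is the integral closure of $k^+[\Sigma]$ for a finite set $\Sigma \subset B$, and the topology is as follows.
If $k$ is discrete, so is~$B$.
If $k$ is analytic, then $B = k[\Sigma]$ and $k^+[\Sigma]$ is an open subring with the $\varpi$-adic topology.

The points of $\Spa(B,B^+)$ are then the valuations of~$B$ that are at most~$1$ on~$k^+$ and on~$\Sigma$ and for which, in the analytic case, the powers of~$|\varpi|$ become arbitrarily small in the value group.
If $y$ is a point with support~$\fq$, then $\widehat{k(y)}$ is the completion of the residue field~$\kappa(\fq)$ in the analytic case, and it equals~$\kappa(\fq)$ in the discrete case.

We use two results of Huber.
\begin{enumerate}[(H1)]
 \item A smooth adic space over $(k,k^+)$ locally admits an \'etale morphism to the unit polydisc $\Spa(k[T_1,\ldots,T_n],k^+[T_1,\ldots,T_n])$ \cite[Corollary~1.6.10]{Hu96}.
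 \item If $(A,A^+)$ is algebraic, an \'etale morphism to $\Spa(A,A^+)$ is, locally on the source, induced by a map $(A,A^+) \to (B,B^+)$ of algebraic pairs such that $A \to B$ is an \'etale ring homomorphism \cite[Corollary~1.7.3~iii)]{Hu96}.
\end{enumerate}
Completeness of~$A$ is not needed in~(H2).
In the analytic case one presents the source over~$\widehat{A}$ by equations with invertible Jacobian determinant, and any sufficiently close equations, for instance polynomials over~$A$, define an isomorphic space \cite[Proposition~1.7.1, Corollary~1.7.2]{Hu96}.

\begin{theorem} \label{main}
 Let $f \colon Y \to X$ be an \'etale morphism of smooth adic spaces over an affinoid field $(k,k^+)$, and let $y \in R_f$ lie over $s \in \Spa(k,k^+)$.
 Then every open neighborhood of~$y$ contains a divisorial point of~$R_f$ lying over~$s$.
 In particular, if $R_f$ is not empty, it contains a divisorial point.
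\end{theorem}

\begin{proof}
 Replace~$Y$ by the given neighborhood.
 Applying (H1) once and (H2) twice, we may assume that $X = \Spa(A,A^+)$ and $Y = \Spa(B,B^+)$ for algebraic pairs, and that $f$ comes from the second of two \'etale ring homomorphisms
 \[
  k[T_1,\ldots,T_n] \longrightarrow A \longrightarrow B.
 \]
 Let $\Sigma \subset B$ be a finite set as in the definition of an algebraic pair, and let $\fq \subset B$ and $\fp \subset A$ be the supports of $y$ and~$f(y)$.
 The separable extension $\kappa(\fq)/\kappa(\fp)$ is wild at~$y$, by Lemma~\ref{completion} in the analytic case and by definition in the discrete case.

 We first pass to function fields.
 The local rings $A_\fp \subseteq B_\fq$ are regular.
 Their fraction fields form a finite separable extension $L/K$, and $\trdeg_k K = n$.
 A regular system of parameters $a_1,\ldots,a_d$ of~$A_\fp$ is also one of~$B_\fq$.
 Composing the order of vanishing along~$a_1$ with the order along~$a_2$ modulo~$a_1$, and so on, we obtain a valuation~$\nu$ of~$L$ that dominates~$B_\fq$ and has residue fields $L_\nu^\succ = \kappa(\fq)$ and $K_\nu^\succ = \kappa(\fp)$.
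 Let $w$ be the composition of $\nu$ with~$y$.
 It restricts to~$s$ on~$k$, it is at most~$1$ on~$\Sigma$, and $L/K$ is wild at~$w$ by Lemma~\ref{composition}.
 Extend~$w$ to a Galois closure~$N$ of $L/K$.
 By~(R3) there is $\sigma \in P_w(N/K)$ acting nontrivially on~$L$.

 Next we move the valuation.
 If $s$ is nontrivial, we apply Theorem~\ref{function_fields} over~$k$.
 If $s$ is trivial, we note that $w$ is nontrivial on~$K$, as $\sigma \ne 1$, and choose $t \in K$ with $0 < |t|_w < 1$.
 Then $t$ is transcendental over~$k$, the restriction of~$w$ to $k(t)$ is the $t$-adic valuation with residue field~$k$, and we apply Theorem~\ref{function_fields} over~$k(t)$.
 In both cases we get an extension~$w'$ of~$s$ to~$N$ that is at most~$1$ on~$\Sigma$ and satisfies $\sigma \in P_{w'}(N/K)$.
 The transcendence degree of $L_{w'}^\succ$ over $k(s)^\succ$ is~$n$ in the first case and $n-1$ in the second.

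 Finally, $w'$ defines a point~$y'$ of~$Y$ over~$s$ by means of $B \to L$.
 Only continuity in the analytic case needs comment.
 There $s$ is nontrivial and $|L^\times|_{w'}/|k^\times|_s$ is torsion, so the powers of~$|\varpi|$ become arbitrarily small in $|L^\times|_{w'}$, as they do in $|k^\times|_s$.
 The supports of $y'$ and $f(y')$ have residue fields $L$ and~$K$, and $L/K$ is wild at~$w'$ by~(R3).
 Hence $y' \in R_f$, again using Lemma~\ref{completion} in the analytic case.

 All residue fields of~$B$ have transcendence degree at most~$n$ over~$k$, so $\trc \le n$ on~$Y$.
 If $s$ is nontrivial, then $n = F_{y'} \le \trc(y') \le \dim_{y'} Y \le n$.
 If $s$ is trivial, then $k(y') = L$ is discrete, so $\trc(y') = \dim_{y'} Y = n$ and $F_{y'} = n-1$.
 In either case $y'$ is divisorial in the sense of \S\ref{sect:definitions}.
\end{proof}

\begin{corollary}
 Over any affinoid field, an \'etale morphism of smooth adic spaces that is tame at every divisorial point is tame. \qed
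\end{corollary}

For base fields of finite rank this is \cite[Corollary~7.5]{HT26}, the statement through which the main theorem enters the applications to curve tameness and numerical tameness in \cite[\S\S 8, 9]{HT26}.

\end{document}
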